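\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Commensurability of Veech groups]{Commensurability of Veech groups of Weierstrass Prym eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

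\begin{abstract}
We classify up to commensurability the Veech groups of all primitive Weierstrass Prym eigenforms, in genus two, three and four, and we compute their commensurators. Distinct Teichm\"uller curves have incommensurable groups, except for the two curves of each odd discriminant in genus three, whose groups are conjugate. Each group equals its commensurator, except for the regular octagon and for the even discriminants $D\neq 8$ in genus three, where the index is two. The proof uses the constant term of the modular embedding at a cusp, which we compute in closed form.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns how much of a Veech surface can be recovered from its symmetries. A translation surface $X$ is a \emph{Veech surface} when its stabiliser $\SL(X)$ in $\SL(2,\RR)$, its \emph{Veech group}, is a lattice. It is \emph{primitive} when it covers no translation surface of smaller genus.

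McMullen \cite{Mc03,Mc06a} constructed three infinite families of primitive Veech surfaces, in $\H(2)$, $\H(4)$ and $\H(6)$; the first was also found by Calta \cite{Ca}. Their members are the \emph{Weierstrass Prym eigenforms} of non-square discriminant. By work of McMullen \cite{Mc05} and Lanneau--Nguyen \cite{LN14,LN20}, their orbits are classified by the genus $g$, the discriminant $D$ and, when $g\le 3$ and $D\equiv 1\bmod 8$, a spin invariant.

Guti\'errez-Romo and Pardo \cite{GP} computed the finite group through which the Veech group of a surface in $\H(2)$ permutes its Weierstrass points. That group detects a congruence class of $D$ and nothing more. We ask what the Veech group itself detects. Since it changes by finite index when one Veech surface covers another, the natural object is its commensurability class. Here two lattices are \emph{commensurable} if a conjugate of one meets the other in a subgroup of finite index in both. So we ask: when do two Teichm\"uller curves have a common finite cover, and when does such a curve have hidden symmetries?

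We answer both questions for all three families.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be primitive Weierstrass Prym eigenforms. Let $g$ and $D$ be the genus and the discriminant of $X$.
\begin{enumerate}
\item[(a)] The group $\SL(X)/\{\pm\mathrm{Id}\}$ has index two in its commensurator in $\PSL(2,\RR)$ if $(g,D)=(2,8)$, or if $g=3$ and $D\neq 8$ is even. In every other case it equals its commensurator.
\item[(b)] The groups $\SL(X)$ and $\SL(Y)$ are commensurable if and only if either $Y\in\GL^+(2,\RR)\cdot X$, or both surfaces have genus three and the same odd discriminant. In these cases the groups are conjugate.
\end{enumerate}
\end{thm}

Thus the commensurability class determines the genus and the discriminant. It determines the spin in genus two, but not in genus three.

\subsubsection*{The cusp invariant}
The Veech group of a primitive eigenform comes with a holomorphic map $\varphi$ from the upper half-plane that intertwines the group with its Galois conjugate. This \emph{modular embedding} depends only on the commensurability class. At a suitably normalised cusp, $\varphi(\tau)-\tau$ is periodic and has a limit. We divide the imaginary part of the limit by the least period. The result is a commensurability invariant of the cusp, and it is an explicit multiple of the logarithm of an element of $\QQ(\sqrt D)$.

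\subsubsection*{Consequences}
The theorem classifies the horocycle flows on these curves. It also gives infinitely many lattices that contain a Veech group with index two and are not Veech groups.

\begin{cor}\label{cor:main}
Let $X$ and $Y$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] The horocycle flows on their $\SL(2,\RR)$-orbits are isomorphic in the cases listed in Theorem~\ref{thm:main}(b), and are disjoint otherwise.
\item[(b)] If $g=3$, $D$ is even and $\sqrt2\notin\QQ(\sqrt D)$, then the commensurator of $\SL(X)$ is not contained in the Veech group of any compact translation surface.
\end{enumerate}
\end{cor}

\subsection*{Related results}
Modular embeddings of Teichm\"uller curves come from the work of McMullen \cite{Mc03} and M\"oller \cite{Mo06}; see \cite{SW} for general Fuchsian groups. Their Fourier expansions at cusps were studied by M\"oller--Zagier \cite{MZ}, whose work is the closest to our method. The description of cusps by cross-ratios goes back to Bainbridge \cite{Bai}. In genus two, Wei\ss\ \cite{We} considers commensurators in connection with twisted Teichm\"uller curves, and commensurability with triangle groups is discussed in \cite{Mc03,BM}.

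In genus three, Zachhuber \cite{Za} showed that the two curves of an odd discriminant are Galois conjugate. The isomorphism between them used here comes from the bigonal construction of Pantazis \cite{Pa} and Barth \cite{Bar}; see also Laga \cite{La}. The obstruction behind Corollary~\ref{cor:main}(b) is the one that Hubert--Schmidt \cite{HS} and Hooper \cite{Ho} applied to triangle groups.

\subsection*{Further work}
We only compare eigenforms with one another. We do not determine all translation surfaces whose Veech group is commensurable with that of a given eigenform. The regular decagon and dodecagon show that primitive examples exist outside the three families. We also leave open the corresponding classification for the gothic locus and the other known infinite families.

\subsection*{Strategy of the proof}
We first show that the bigonal construction commutes with $\GL^+(2,\RR)$. This produces all the coincidences in Theorem~\ref{thm:main} apart from the octagon.

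To exclude any others, we compute the invariant of every cusp up to a positive integer factor. On each curve we then choose a \emph{reference cusp}, and a variational formula shows that the factor is one there. An equality between two invariants is a multiplicative relation in $\QQ(\sqrt D)$, so its Galois conjugate holds as well. Together, the two equations force a cusp with the invariant of a reference cusp to have the same cylinder data. A covering of finite-area orbifolds can be counted over a single cusp, and this bounds the index in the commensurator.

\subsection*{Structure of the paper}
Section~\ref{sec:background} recalls commensurators and modular embeddings. Section~\ref{sec:curves} describes the three families and their cusps. Section~\ref{sec:duality} constructs the symmetry in genus three. Section~\ref{sec:restrictions} computes the cusp invariant and separates the reference cusps for all but fifteen pairs $(g,D)$, which are treated in Section~\ref{sec:small}. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are assembled in Section~\ref{sec:proof}.

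\section{Background}\label{sec:background}

A translation surface is a compact Riemann surface $X$ with a nonzero holomorphic one-form $\omega$. If $X$ is a Veech surface, the cusps of $\SL(X)$ correspond to the orbits of periodic directions. The \emph{modulus} of a cylinder is its circumference divided by its height. The moduli of parallel cylinders in a Veech surface have rational ratios \cite{Ve}.

The traces of the elements of a Veech group containing a hyperbolic element generate a number field $K$. This field is already generated by the trace of any one hyperbolic element, and the periods of $\omega$ span a plane over $K$ \cite{KS}. In particular, commensurable lattice Veech groups have the same field. From now on $K$ is real quadratic, with Galois involution $a\mapsto a^\sigma$.

\subsection*{Commensurators}
The \emph{commensurator} $\widehat\Gamma$ of a lattice $\Gamma\leqslant\PSL(2,\RR)$ consists of the elements $h$ for which $\Gamma\cap h\Gamma h^{-1}$ has finite index in both groups. A Veech group with $K\ne\QQ$ is non-arithmetic. By Margulis' theorem \cite{Mar}, its commensurator is then a lattice.

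\subsection*{Modular embeddings}
We say that a Veech surface is \emph{normalised} at a cusp if that cusp is the horizontal direction, the periods lie in $K+iK$, and the horizontal cylinders have rational moduli. The action of $\GL^+(2,\RR)$ normalises the surface at any given cusp.

Suppose that $X$ is normalised. For $\tau$ in the upper half-plane $\HH$, let $X_\tau$ be the surface with holomorphic form $\omega_\tau=\Re\omega+\tau\Im\omega$. The Veech group acts on the parameter $\tau$ through a lattice $\Gamma(X)\leqslant\PSL(2,K)$. It is the mirror image of $\SL(X)/\{\pm\mathrm{Id}\}$, so we may prove Theorem~\ref{thm:main} for the groups $\Gamma(X)$. Their parabolic fixed points lie in $\PP^1(K)$.

By \cite{Mc03,Mo06}, there is a holomorphic map $\varphi=\varphi_X$ from $\HH$ to the upper or lower half-plane with the following properties. If the periods of $\omega_\tau$ are $u+\tau v$, with $u,v\in K$, then the numbers $u^\sigma+\varphi(\tau)v^\sigma$ are the periods of a holomorphic form $\eta_\tau$ on $X_\tau$. Moreover,
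\[
\varphi(\gamma\tau)=\gamma^\sigma\varphi(\tau)\qquad\text{for all }\gamma\in\Gamma(X).
\]

We shall use an elementary fact. Let $\chi$ be a holomorphic map from $\HH$ to one of the two half-planes, with $\chi(\tau+r)=\chi(\tau)+r$ for some $r>0$. Then
\begin{equation}\label{eq:asymptotic}
\chi(\HH)\subseteq\HH\qquad\text{and}\qquad\chi(\tau)=\tau+\mathrm{const}+o(1)\quad\text{as }\Im\tau\to\infty.
\end{equation}
Indeed, one of $e^{\pm2\pi i\chi/r}$ is a bounded holomorphic function of $e^{2\pi i\tau/r}$ on the punctured disc, and its winding number is $\pm1$. So the sign is $+$, and the function has a simple zero at the origin.

The next lemma is the standard uniqueness of modular embeddings.

\begin{lem}\label{lem:unique}
Let $X$ and $Y$ be normalised. Suppose that $h\in\PSL(2,\RR)$ conjugates a finite-index subgroup $\Delta$ of $\Gamma(X)$ into $\Gamma(Y)$. Then $h\in\PGL(2,K)$ and $\varphi_Y\circ h=h^\sigma\circ\varphi_X$.
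\end{lem}

\begin{proof}
The map $h$ sends parabolic fixed points to parabolic fixed points, so it is defined over $K$. The maps $\varphi=\varphi_X$ and $\chi=(h^\sigma)^{-1}\circ\varphi_Y\circ h$ have the same equivariance under $\Delta$. By \eqref{eq:asymptotic}, both take values in $\HH$. The function
\[
\log\frac{|\varphi-\chi|^2}{\Im\varphi\,\Im\chi}
\]
is subharmonic and $\Delta$-invariant. Move any cusp to infinity by an element of $\PGL(2,K)$ that makes its width rational. Then \eqref{eq:asymptotic} shows that the function tends to $-\infty$ there. By the maximum principle it is identically $-\infty$.
\end{proof}

\section{Teichm\"uller curves in the Prym loci}\label{sec:curves}

\subsection{Classification of Weierstrass Prym eigenforms}
Let $X\in\H(2g-2)$ have a holomorphic involution $\iota$ with $\iota^*\omega=-\omega$. Assume that the anti-invariant part $H(X)$ of $H_1(X;\ZZ)$ has rank four. Then $g=2,3$ or $4$, and the intersection form on $H(X)$ has type $(1,1)$, $(1,2)$ or $(2,2)$, respectively.

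The surface is a \emph{Weierstrass Prym eigenform of discriminant $D$} if its Prym variety has real multiplication by the order $\O_D$, and by no larger order, with eigenform $\omega$. In particular, $\O_D$ acts on $H(X)$ by self-adjoint maps. These surfaces form the locus $\Omega E_D(2g-2)$. They are Veech surfaces, and they are primitive exactly when $D$ is not a square. Conversely, a surface with such an involution and with a hyperbolic element in its Veech group is an eigenform \cite{Mc06a}. We assume throughout that $D$ is not a square, so that $K=\QQ(\sqrt D)$.

\begin{thm}[\cite{Mc05,LN14,LN20}]\label{thm:components}
The locus $\Omega E_D(2g-2)$ is empty if $g=3$ and $D\equiv5\bmod8$. It consists of two $\GL^+(2,\RR)$-orbits if $g\in\{2,3\}$ and $D\equiv1\bmod8$. Otherwise it is a single orbit.
\end{thm}

The integral of the pullback by $\varphi$ of the hyperbolic area form over $\Gamma(X)\backslash\HH$, divided by the area of $\Gamma(X)\backslash\HH$, is a Lyapunov exponent. It equals $1/3$, $1/5$ or $1/7$ for $g=2,3$ or $4$ \cite{Bai,Mo14}. Lemma~\ref{lem:unique} therefore gives the following.

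\begin{lem}\label{lem:genus}
Primitive Weierstrass Prym eigenforms with commensurable Veech groups have the same genus and the same field $K$.\qed
\end{lem}

\subsection{Prototypes}
Each periodic direction of a primitive eigenform has exactly $g$ cylinders \cite{Mc05,LN14}. They form two orbits under $\iota$, which we call \emph{classes}, of sizes
\[
(n_1,n_2)=(1,1),\quad(2,1),\quad(2,2)\qquad\text{for }g=2,3,4.
\]
Write $w_i$, $h_i$ and $m_i=w_i/h_i$ for the circumference, height and modulus of a cylinder of class $i$. If $g\ne3$, we number the classes so that $w_1>w_2$. Set $\kappa=n_1/n_2$. Thus $\kappa=2$ in genus three and $\kappa=1$ otherwise.

The following lemma puts the numerical part of the prototypes of \cite{Mc05,LN14} in a uniform shape.

\begin{lem}\label{lem:type}
There are integers $b,c>0$ and $e$ such that
\[
D=e^2+4\kappa bc,\qquad\frac{w_2}{w_1}=\frac\lambda b,\qquad\frac{m_1}{m_2}=\frac bc,\qquad\text{where }\lambda=\frac{\sqrt D+e}2.
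\]
\end{lem}

\begin{proof}
Take the direction to be horizontal, and let $A_i$ be the sum of the core curves of class $i$. Since $\omega$ has only one zero, the complement of the cores is connected. Hence $A_1,A_2$ is a basis of the group $H_0$ of classes in $H(X)$ with real period. The intersection form has Pfaffian $n_1n_2$. We can therefore complete $A_1,A_2$ to a basis with classes $B_i$ that meet each core of class $i$ once and the other cores zero times.

Let $T$ generate $\O_D$. It preserves $H_0$. After changing its sign and adding an integer, we have $TA_1=jA_2$ with $j>0$, and $TA_2=cA_1+eA_2$. Self-adjointness gives
\[
TB_1\equiv\kappa cB_2,\qquad TB_2\equiv(j/\kappa)B_1+eB_2\pmod{H_0}.
\]
So $b=j/\kappa$ is an integer. The eigenvalue $\lambda$ of $T$ on $\omega$ satisfies $\lambda^2=e\lambda+\kappa bc$, $\lambda w_1=bw_2$ and $\lambda h_1=ch_2$. These equations give all the assertions.
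\end{proof}

With a triple $(b,c,e)$ we associate the numbers
\begin{equation}\label{eq:numbers}
\mu=\frac{\sqrt D-e}2,\qquad x=\frac\lambda b,\qquad y=\frac\mu b=-x^\sigma,\qquad s=\frac{\gcd(b,c)\sqrt D}{bc}.
\end{equation}
Note that $\lambda+\mu=\sqrt D$ and $\lambda\mu=\kappa bc$. Replacing $(b,c,e)$ by $(c,b,-e)$ preserves $s$ and replaces $(x,y)$ by $(\kappa/x,\kappa/y)$.

\begin{defn}
The \emph{type} of a cusp is whichever of $(b,c,e)$ and $(c,b,-e)$ has $x\le\sqrt\kappa$. A type is \emph{reduced} if $c=1$ and $x<1$.
\end{defn}

The replacement is only needed in genus three. We use the following part of the classification of cusps.

\begin{thm}[\cite{Mc05,LN14}]\label{thm:cusps}
Suppose that $D=e^2+4\kappa b$ and $0<\lambda<b$. Then $\Omega E_D(2g-2)$ has exactly one cusp of type $(b,1,e)$ if $g\in\{2,4\}$, and exactly two if $g=3$. If $g=3$ and $D$ is odd, these two cusps lie in different orbits. If $g=2$ and $D\equiv1\bmod8$, the cusps of reduced type with $e=1$ and $e=-1$ lie in different orbits.
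\end{thm}

The two cusps in genus three are those of Models $A+$ and $A-$ in \cite{LN14}.

\section{A hidden symmetry in genus three}\label{sec:duality}

Let $\mathcal P\subset\H(4)$ be the locus of all surfaces with an involution $\iota$ as in Section~\ref{sec:curves}.

\begin{prop}\label{prop:duality}
There is an involution $\delta$ of $\mathcal P$ that commutes with $\GL^+(2,\RR)$. In particular, $\SL(\delta X)=\SL(X)$ for every $X\in\mathcal P$. The form $\hat\omega$ of $\delta X$ satisfies
\begin{equation}\label{eq:periods}
\sqrt2\,\hat\omega\bigl(H(\delta X)\bigr)\subseteq\omega\bigl(H(X)\bigr).
\end{equation}
\end{prop}

\begin{proof}
The quotient $X/\iota$ has genus one. On it, $\omega^2$ has a triple zero and three simple poles. Taking the zero as the origin, we can write $(X,\omega)$ as
\[
v^2=f(t),\qquad u^2=p(t)+v,\qquad\omega=\frac{dt}{uv},
\]
with $\deg f=3$ and $\deg p\le1$. A pair $(f,p)$ defines a point of $\mathcal P$ exactly when both cubics $f$ and $\hat f=p^2-f$ have simple roots. The presentation is unique up to $(t,u,v)\mapsto(\rho^3t+\beta,\rho u,\rho^2v)$, and this change acts on $f$ and $\hat f$ in the same way. Hence $(f,p)\mapsto(\hat f,p)$ defines a holomorphic involution $\delta$ of $\mathcal P$. This is the bigonal construction.

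Consider the dense open set where $f$ and $\hat f$ have no common root. Let $Z$ be the smooth complete curve given by $v^2=f$ and $u_\pm^2=p\pm v$. The functions
\[
\hat v=u_+u_-,\qquad\hat u=(u_++u_-)/\sqrt2
\]
satisfy $\hat v^2=\hat f$ and $\hat u^2=p+\hat v$. We get double covers $\pi\colon Z\to X$, with $u=u_+$, and $\hat\pi\colon Z\to\delta X$. The deck transformation of $\hat\pi$ exchanges $u_+$ and $u_-$ and negates $v$. Since $u_+-u_-=\sqrt2\,v/\hat u$, we have
\[
\hat\pi_*\pi^*\omega=\frac{dt}{u_+v}-\frac{dt}{u_-v}=-\sqrt2\,\frac{dt}{\hat u\hat v}=-\sqrt2\,\hat\omega.
\]
On cohomology, $\hat\pi_*\pi^*$ is integral, locally constant and compatible with the involutions. So $\delta$ is given in period coordinates by $1/\sqrt2$ times an integer matrix. By continuity, this holds on all of $\mathcal P$. This proves \eqref{eq:periods}. It also shows that $\delta$ commutes with the connected group $\GL^+(2,\RR)$.
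\end{proof}

\begin{cor}\label{cor:nontrivial}
Let $X\in\Omega E_D(4)$ with $D\ne8$. If $\delta X$ lies in the orbit of $X$, then $\Gamma(X)$ is a proper subgroup of its commensurator.
\end{cor}

\begin{proof}
Write $\delta X=A\cdot X$. Then $A$ normalises $\SL(X)$, and $\det A=1$ because $A^2\cdot X=X$. Suppose that $A\in\SL(X)$. Then $\delta X=X$, so multiplication by $\sqrt2$ preserves $\omega(H(X))$ by \eqref{eq:periods}. The ring of real multipliers of this module is $\O_D$. Hence $\sqrt2\in\O_D$, that is, $D=8$.
\end{proof}

\section{Restrictions for commensurabilities}\label{sec:restrictions}

\subsection{The invariant of a cusp}
Let $X$ be normalised at a cusp $\cc$, and set $\psi(\tau)=\varphi(\tau)-\tau$. This function is periodic, and it has a limit $\psi(i\infty)$ by \eqref{eq:asymptotic}. It is not constant, since otherwise every $\gamma\in\Gamma(X)$ would be conjugate to $\gamma^\sigma$ and $K$ would be $\QQ$. Let $r_\cc$ be its least positive period, and define
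\[
I(\cc)=\frac{2\pi\,|\Im\psi(i\infty)|}{r_\cc}.
\]

\begin{lem}\label{lem:invariant}
The number $I(\cc)$ does not depend on the normalisation. If $h$ is as in Lemma~\ref{lem:unique} and carries a cusp $\cc$ of $X$ to a cusp $\cc'$ of $Y$, then $I(\cc')=I(\cc)$. Moreover, every translation in the commensurator of $\Gamma(X)$ is by a multiple of $r_\cc$.
\end{lem}

\begin{proof}
Normalise the surfaces at $\cc$ and $\cc'$, so that $h(\tau)=\alpha\tau+\beta$. Both cusp widths are rational, so $\alpha\in\QQ$. Lemma~\ref{lem:unique} gives
\[
\psi_Y(\alpha\tau+\beta)=\alpha\psi_X(\tau)+\beta^\sigma-\beta.
\]
This proves the first two claims. For a translation in the commensurator, which is discrete, we have $\alpha=1$ and $\beta\in\QQ$. So $\beta$ is a period of $\psi$.
\end{proof}

Let $r$ be the least common multiple of the moduli $m_1$ and $m_2$. The multitwist $\tau\mapsto\tau+r$ belongs to $\Gamma(X)$, so $k(\cc)=r/r_\cc$ is a positive integer.

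\subsection{The constant term}
Set $Q(x)=(1+x)/(1-x)$ and
\[
R(x)=\begin{cases}
Q(x)^2&\text{if }g=2,\\
Q(x)\,Q(x/2)&\text{if }g=3,\\
Q(x)^2\,Q(x/2)\,Q(2x)&\text{if }g=4.
\end{cases}
\]
Let $\ell(x)=\log|R(x)|$. Then $R(-x)=1/R(x)$, and $\ell(x)=\ell(\kappa/x)>0$ for $x>0$.

\begin{prop}\label{prop:constant}
In the notation of \eqref{eq:numbers}, every cusp satisfies $I(\cc)=k(\cc)\,s\,\ell(x)$.
\end{prop}

\begin{proof}
The product $s\ell(x)$ is the same for $(b,c,e)$ and $(c,b,-e)$, so we may use the triple of Lemma~\ref{lem:type}. Thus $x=w_2/w_1$. Normalise so that $m_1=b/c$ and $m_2=1$, which gives $r=b/\gcd(b,c)$.

Let $\theta_i$ be the holomorphic form on $X_\tau$ with period $1$ on each core of class $i$ and period $0$ on the other cores. Comparing periods on the cores, we get
\begin{equation}\label{eq:theta}
\eta_\tau-\frac{w_1^\sigma}{w_1}\,\omega_\tau=w_1^\sigma(x^\sigma-x)\,\theta_2.
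\end{equation}
Let $B$ be a loop that crosses one cylinder of class $1$ once and crosses no other cylinder. Since $m_1$ is rational, the integral of the left side over $B$ is $h_1^\sigma\psi(\tau)$ plus a real constant. Hence
\[
\Im\psi(\tau)=m_1(x^\sigma-x)\,\Im\int_B\theta_2.
\]

As $\Im\tau\to\infty$, the curve $X_\tau$ degenerates to a rational curve with $g$ nodes. On its normalisation, choose a coordinate $z$ in which the zero of $\omega$ is at infinity and $\iota(z)=-z$. The form $\theta_i$ converges to $(2\pi i)^{-1}d\log F_i$ \cite[Chapter~III]{Fay}, where
\[
F_i(z)=\frac{z-d_i}{z+d_i}\quad\text{if }n_i=1,\qquad
F_i(z)=\frac{(z-d_i)^2-a_i^2}{(z+d_i)^2-a_i^2}\quad\text{if }n_i=2.
\]
Here one node of class $i$ has preimages $a_i\pm d_i$, with $a_i=0$ when $n_i=1$. The loop $B$ becomes a path between $a_1-d_1$ and $a_1+d_1$. Since $m_1|x^\sigma-x|/r=s$, it remains to prove that
\begin{equation}\label{eq:cross}
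\frac{F_2(a_1+d_1)}{F_2(a_1-d_1)}=R(x).
\end{equation}

Scale $z$ so that $d_2=1$, and write $d=d_1$. The form $w_1\,d\log F_1+w_2\,d\log F_2$ vanishes to order $2g-2$ at infinity. So $P_j(F_1)+xP_j(F_2)=0$ for odd $j<2g-1$, where $P_j(F)$ is the sum of the $j$-th powers of the zeros of $F$.

If $g=2$, this says that $d=-x$, and the left side of \eqref{eq:cross} is $Q(x)^2$.

If $g=3$, it says that
\begin{equation}\label{eq:three}
d=-x/2,\qquad a_1^2=(1-d^2)/3.
\end{equation}
The left side of \eqref{eq:cross} is $N(d)/N(-d)$, where
\[
N(d)=a_1^2-(1-d)^2=-\tfrac23(1-d)(1-2d).
\]
This quotient is $R(x)$.

If $g=4$, it says that $d=-x$ and
\[
d^2+3a_1^2=1+3a_2^2,\qquad d^4+10d^2a_1^2+5a_1^4=1+10a_2^2+5a_2^4.
\]
Let $E$ be the common value in the first equation. The second becomes $(d^2-1)\bigl(5E-4(d^2+1)\bigr)=0$. Since $x$ is irrational, we get
\begin{equation}\label{eq:four}
a_1^2=(4-d^2)/15,\qquad a_2^2=(4d^2-1)/15.
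\end{equation}
The left side of \eqref{eq:cross} is again $N(d)/N(-d)$, now with
\[
N(d)=\bigl(a_1^2-a_2^2+(1-d)^2\bigr)^2-4a_1^2(1-d)^2=\tfrac{16}{45}(1-d)^2(2-d)(1-2d).
\]
This quotient is $R(x)$ as well.
\end{proof}

\subsection{The least period}

\begin{prop}\label{prop:period}
If $\cc$ has reduced type $(b,1,e)$ with $b\ge2$, then $k(\cc)=1$.
\end{prop}

\begin{proof}
We may normalise so that the cylinders of larger circumference, which we call long, have modulus $b$, and the short ones have modulus $1$. Then $r=b$. Put $q=e^{2\pi i\tau/b}$. It suffices to show that the coefficient of $q$ in $\varphi'(\tau)$ is nonzero.

For a cylinder $C$, write $w_C$, $h_C$, $m_C$ and $\alpha_C$ for its circumference, height, modulus and core. The family $X_\tau$ has Beltrami differential proportional to $\bar\omega_\tau/\omega_\tau$. The Ahlfors--Rauch formula for the variation of periods \cite{Ah} therefore gives
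\begin{equation}\label{eq:rauch}
\varphi'(\tau)\sum_Cw_C^\sigma h_C^\sigma
=\frac1{\Im\tau}\int_{X_\tau}\Bigl(\frac{\eta_\tau}{\omega_\tau}\Bigr)^2d\mathrm{Area}
=\sum_Ch_C\int_{\alpha_C}\frac{\eta_\tau^2}{\omega_\tau}.
\end{equation}

Exponentiating the flat coordinate identifies $C$ with the annulus $|q_C|<|\zeta|<1$, where $q_C=e^{2\pi i\tau/m_C}$. There we expand
\[
\frac{\eta_\tau}{\omega_\tau}=\frac{w_C^\sigma}{w_C}+\sum_{n\ge1}\Bigl(f_n^+\zeta^n+f_n^-(q_C/\zeta)^n\Bigr).
\]
As $\Im\tau\to\infty$, the coefficients $f_n^\pm$ tend to the Taylor coefficients of the limit function $\eta/\omega$ on the two branches of the node. By Cauchy's estimates they are $O(2^n)$, uniformly in $\tau$. Hence
\[
\int_{\alpha_C}\frac{\eta_\tau^2}{\omega_\tau}=\frac{(w_C^\sigma)^2}{w_C}+2w_Cf_1^+f_1^-q_C+O(|q_C|^2).
\]
The short cylinders have $q_C=q^b$, so they do not contribute to the coefficient of $q$. If there are two long cylinders, they contribute equally to \eqref{eq:rauch}, because $\iota$ exchanges them. So we must show that $\eta/\omega$ is unramified at the preimages of the long nodes.

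By \eqref{eq:theta}, or its analogue with the classes exchanged, $\eta/\omega$ is a nonconstant affine function of $\theta_i/\omega$, where $i$ is the short class. As $\omega$ has simple poles at the long nodes, we only need $d\log F_i$ not to vanish there. If $n_i=1$, this form has no zeros. If $n_i=2$, its zeros are given by $z^2=d_i^2-a_i^2$. Two cases remain.

If $g=3$ and $i=1$, the long node is at $z=\pm1$. By \eqref{eq:three}, a coincidence would force $w_2/w_1=2$.

If $g=4$, then \eqref{eq:four} puts the zeros at $z=\pm2a_1$, while the long nodes are at $\pm a_1\pm d$. A coincidence would force $d^2=a_1^2$ or $d^2=9a_1^2$, that is, $(w_2/w_1)^2\in\{1/4,3/2\}$.

None of these occurs, since $w_2/w_1$ is irrational, and is less than $1$ when $g=4$.
\end{proof}

\subsection{Reference cusps}
We use the following constants.
\[
\begin{array}{c|cccc}
g&\xi&\Lambda&M&t\\\hline
2&1&4&\infty&0.645\\
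3&1&3&2\log(3+2\sqrt2)&0.85\\
4&1/2&9&\log288&0.46
\end{array}
\]

\begin{lem}\label{lem:ell}
On $(0,\xi)$, the function $\ell$ is increasing and $\ell(x)\ge\Lambda x$. On $[\xi,\kappa/\xi]$, we have $\ell\ge M$. Finally, $\ell(t)<M$ and $2t\,\ell(t)<\kappa\Lambda$.
\end{lem}

\begin{proof}
The first claim follows from $\log Q(x)=2(x+x^3/3+\cdots)$. For the second, put $z=x+\kappa/x$. If $g=3$, then $2\sqrt2\le z\le3$ and $|R|=(3+z)/(3-z)$. If $g=4$, then $2\le z\le5/2$ and
\[
|R|=\frac{(z+2)(2z+5)}{(z-2)(5-2z)}\ge\frac{36}{1/8}.
\]
For $g=2,3,4$, the number $\ell(t)$ is less than $3.07$, $3.43$ and $5.64$, respectively. These bounds give the last claim.
\end{proof}

Let $e_0\in\{0,-1,-2\}$ have the least absolute value subject to $e_0^2\equiv D\bmod4\kappa$. If $g=2$ and $D\equiv1\bmod8$, we also allow $e_0=1$. Set $b_0=(D-e_0^2)/(4\kappa)$. For the triple $(b_0,1,e_0)$, the numbers \eqref{eq:numbers} are
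\[
x_0=\frac{2\kappa}{\sqrt D-e_0},\qquad y_0=\frac{2\kappa}{\sqrt D+e_0},\qquad s_0=x_0+y_0,
\]
and $x_0y_0=\kappa/b_0$.

We call $D$ \emph{large} if $x_0,y_0\le t$, and \emph{small} otherwise. The small discriminants are
\begin{equation}\label{eq:small}
\begin{aligned}
&5,\ 8,\ 13&&\text{for }g=2,\\
&8,\ 12,\ 17,\ 20,\ 28,\ 44&&\text{for }g=3,\\
&5,\ 8,\ 12,\ 13,\ 17,\ 21&&\text{for }g=4.
\end{aligned}
\end{equation}

For large $D$, a \emph{reference cusp} is a cusp of type $(b_0,1,e_0)$. This type is reduced and $b_0\ge2$. So a reference cusp has invariant $s_0\ell(x_0)$. By Theorems~\ref{thm:components} and~\ref{thm:cusps}, every orbit contains one.

\begin{prop}\label{prop:separation}
Let $\cc_0$ be a reference cusp of large discriminant $D$. Let $\cc$ be a cusp in the same genus, of discriminant $D'\le D$, with $\QQ(\sqrt{D'})=\QQ(\sqrt D)$. If $I(\cc)=I(\cc_0)$, then $D'=D$ and the two cusps have the same type.
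\end{prop}

\begin{proof}
Let $(b,c,e)$ be the type of $\cc$, with associated numbers $\lambda,\mu,x,y,s$, and put $S=k(\cc)s$. The ratio $S/s_0$ is rational, say $m/n$. The hypothesis says that $R(x)^m=\pm R(x_0)^n$ in $K$. Applying $\sigma$, we obtain two equations:
\begin{equation}\label{eq:two}
S\ell(x)=s_0\ell(x_0),\qquad S\ell(y)=s_0\ell(y_0).
\end{equation}

We claim that $bc\le b_0$ and $S\ge s_0$. If $D'=D$, this follows from $|e|\ge|e_0|$. If $D'<D$, then $\sqrt D-\sqrt{D'}$ is a positive multiple of the square root of the field discriminant, so it exceeds $2$. Hence $4\kappa bc\le D'\le D-4\le4\kappa b_0$, and
\[
S\ge\frac{4\kappa}{\sqrt{D'}}\ge\frac{4\kappa}{\sqrt D-2}\ge\frac{4\kappa\sqrt D}{D-4}\ge s_0.
\]

By \eqref{eq:two}, we now have $\ell(x)\le\ell(x_0)<M$ and $\ell(y)\le\ell(y_0)<M$. Recall that $x\le\sqrt\kappa$. Lemma~\ref{lem:ell} then gives $x\le x_0$, and either $y\le y_0$ or $\kappa/y\le y_0$.

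Suppose that $y\le y_0$. Then
\[
x_0y_0\ge xy=\frac{\kappa c^2}{bc}\ge c^2x_0y_0.
\]
So $c=1$, $b=b_0$, $x=x_0$ and $y=y_0$. These numbers determine $\lambda$ and $\mu$, and hence $D'=D$ and $e=e_0$.

Suppose instead that $\kappa/y=\lambda/c\le y_0$. Then
\[
\frac{\kappa\lambda}\mu=\frac\lambda b\cdot\frac\lambda c\le x_0y_0=\frac\kappa{b_0},
\]
so $\mu\ge b_0\lambda$. Since $(\lambda+\mu)^2=D'\le4\kappa(b_0+1)$, we get
\[
\kappa bc=\lambda\mu\le\frac{b_0D'}{(b_0+1)^2}<4\kappa.
\]
Thus $b=1$ or $c=1$. On the other hand, $S\ge\sqrt{D'}/(bc)>\kappa/\lambda$. Lemma~\ref{lem:ell} then gives
\[
S\ell(x)>\kappa\Lambda/b,\qquad S\ell(y)=S\ell(\lambda/c)>\kappa\Lambda/c.
\]
So one of these two numbers exceeds $\kappa\Lambda$. But by \eqref{eq:two}, both are at most $2t\,\ell(t)<\kappa\Lambda$. This is a contradiction.
\end{proof}

\section{Small discriminants}\label{sec:small}

For each pair $(g,D)$ in \eqref{eq:small}, there is no eigenform of genus $g$ with the same field and a smaller discriminant. Indeed, all these discriminants are fundamental except $D=20$ in genus three, and $\Omega E_5(4)$ is empty.

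\subsection{Triangle groups}\label{sec:triangle}
In five cases the Veech group is a triangle group \cite{Ve,TZ3,TZ4}. By Singerman's list \cite{Si}, $\Delta(m,n,\infty)$ is a maximal Fuchsian group when $m$ and $n$ are finite and distinct, and $\Delta(m,\infty,\infty)$ has index two in $\Delta(2,2m,\infty)$. Since the commensurators are discrete, they are as follows.
\[
\begin{array}{c|c|c|c}
(g,D)&\Gamma(X)&\text{commensurator}&\text{index}\\\hline
(2,5)&\Delta(2,5,\infty)&\Delta(2,5,\infty)&1\\
(2,8)&\Delta(4,\infty,\infty)&\Delta(2,8,\infty)&2\\
(3,8)&\Delta(3,4,\infty)&\Delta(3,4,\infty)&1\\
(3,12)&\Delta(6,\infty,\infty)&\Delta(2,12,\infty)&2\\
(4,5)&\Delta(3,5,\infty)&\Delta(3,5,\infty)&1
\end{array}
\]

\subsection{The remaining ten cases}\label{sec:table}
The next table lists every solution of $D=e^2+4\kappa bc$ with $x\le\sqrt\kappa$. Each is followed by $s\ell(x)$, rounded to one decimal place.
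\[
\begin{array}{c|l|l}
(g,D)&\text{least value}&\text{other types}\\\hline
(2,13)&(3,1,-1)\colon2.2&(1,1,-3)\colon4.5\quad(3,1,1)\colon4.9\\
(3,17)&(2,1,-1)\colon6.0&(2,1,1)\colon7.4\quad(1,1,-3)\colon7.6\\
(3,20)&(2,1,-2)\colon4.7&(1,2,-2)\colon8.3\\
(3,28)&(3,1,-2)\colon3.2&(3,1,2)\colon6.6\\
(3,44)&(5,1,-2)\colon2.0&(5,1,2)\colon4.7\quad(1,1,-6)\colon6.5\\
(4,8)&(2,1,0)\colon8.5&(1,1,-2)\colon12.9\\
(4,12)&(2,1,-2)\colon6.5&(3,1,0)\colon6.8\quad(1,2,-2)\colon10.7\\
(4,13)&(3,1,-1)\colon6.0&(3,1,1)\colon7.7\quad(1,1,-3)\colon10.7\\
(4,17)&(4,1,-1)\colon4.3&(2,1,-3)\colon5.6\quad(4,1,1)\colon6.0\\
&&(1,2,-3)\colon12.3\quad(2,2,-1)\colon13.5\\
(4,21)&(5,1,-1)\colon3.4&(3,1,-3)\colon3.8\quad(5,1,1)\colon5.5\quad(1,3,-3)\colon10.1
\end{array}
\]

In these cases, a \emph{reference cusp} is a cusp whose type is in the middle column. That type is reduced with $b\ge2$, so its invariant is the listed value by Proposition~\ref{prop:period}. By Theorems~\ref{thm:components} and~\ref{thm:cusps}, every orbit contains such a cusp. The invariant of a cusp of any other type is a positive integer multiple of a strictly larger number. So the conclusion of Proposition~\ref{prop:separation} holds in these ten cases too.

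\section{Classification of commensurators}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the ``only if'' part of (b). Suppose that the groups are commensurable. By Lemma~\ref{lem:genus}, the surfaces have the same genus and field. We may assume that the discriminant of $Y$ is at most $D$.

In the five cases of Section~\ref{sec:triangle}, the surface $Y$ must then lie in $\Omega E_D(2g-2)$, which is a single orbit. In all other cases, $X$ has a reference cusp. By Lemma~\ref{lem:invariant}, $Y$ has a cusp with the same invariant. By Proposition~\ref{prop:separation} and Section~\ref{sec:table}, $Y$ has discriminant $D$ and this cusp has the same type. If $g\in\{2,4\}$, the two cusps coincide by Theorem~\ref{thm:cusps}, so the orbits do. If $g=3$ and $D$ is even, there is only one orbit. This leaves exactly the cases listed in (b).

We turn to (a). By Section~\ref{sec:triangle}, we may assume that $X$ has a reference cusp $\cc_0$. Write $\Gamma=\Gamma(X)$ and consider the covering $\Gamma\backslash\HH\to\widehat\Gamma\backslash\HH$. Let $\cc$ be a cusp with the same image as $\cc_0$. It has the same invariant, and therefore the same type. Proposition~\ref{prop:period} gives $k(\cc)=1$. So, after normalising at $\cc$, the translation by $r_\cc$ is the multitwist, which lies in $\Gamma$. By Lemma~\ref{lem:invariant}, the covering is unramified at $\cc$.

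Hence $[\widehat\Gamma:\Gamma]$ is at most the number of cusps of $X$ that have the type of $\cc_0$. By Theorem~\ref{thm:cusps}, this number is two if $g=3$ and $D$ is even, and one otherwise.

Finally, let $g=3$. The surface $\delta X$ has the same Veech group as $X$, so it is a primitive eigenform. By the first part of the proof, its discriminant is $D$. If $D\ne8$ is even, then $\delta X$ lies in the orbit of $X$, and Corollary~\ref{cor:nontrivial} shows that the index is exactly two. This proves (a). If $D$ is odd, the index is one, so the same corollary shows that $\delta X$ lies in the other orbit. The two orbits thus have conjugate Veech groups, which completes the proof of (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Conjugate lattices have isomorphic horocycle flows. By Ratner's theorem on joinings \cite{Ra}, two lattices whose horocycle flows are not disjoint are commensurable. So (a) follows from Theorem~\ref{thm:main}(b).

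For (b), normalise $X$ and write $\delta X=A\cdot X$. As in the proof of Corollary~\ref{cor:nontrivial}, $A$ has determinant one and normalises $\SL(X)$. By \eqref{eq:periods}, the entries of $\sqrt2A$ lie in $K$. Since $\SL(X)$ spans the space of $2\times2$ matrices, some element of the coset $A\cdot\SL(X)$ has nonzero trace. This trace lies in $\sqrt2K$, and hence not in $K$. But a Veech group containing $\SL(X)$ has all its traces in $K$, because its trace field is generated by the trace of any one hyperbolic element.
\end{proof}

\end{document}
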